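\documentclass[11pt]{article}
\usepackage{bm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\def\T{{\mathbb T}}
\def\bq{{\bm q}}
\def\bv{{\bm v}}
\def\bw{{\bm w}}
\def\bx{{\bm x}}
\def\bc{{\bm c}}
\def\bC{{\bm C}}
\def\bxi{{\bm\xi}}
\def\bet{{\bm\eta}}
\def\bom{{\bm\omega}}
\begin{document}
\title{A short cut to a smooth ride}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a 3D incompressible Euler flow with H\"older-continuous initial vorticity,
fluid particles move along time-analytic trajectories. Frisch and Zheligovsky
(Commun.\ Math.\ Phys.\ {\bf 326}, 499--505 (2014)) proved this, with an
explicit radius of convergence, by majorizing the time-Taylor coefficients of
the Lagrangian map. We give a simpler proof of their theorem, with a slightly
larger radius. Successive approximations to Cauchy's Lagrangian equations are
polynomials in time. A one-line induction bounds them in a complex disk, and
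they converge to the flow at small real times. The argument applies to any
classical solution and uses no existence or uniqueness theorem for the Euler
equation.
\end{abstract}

\section{Introduction}

An ideal incompressible flow can look rough to an observer at rest and
perfectly smooth to one who drifts with it. In the shear flow
$(f(x_2),\,0,\,g(x_1-tf(x_2)))$ of \cite{DM87}, the velocity at a fixed point is
in general no smoother in time than $g$, yet every particle moves uniformly
along a straight line. Something of this survives for all flows with
H\"older-continuous vorticity, whose study goes back to Lichtenstein
\cite{Li25}: their particle trajectories are analytic in time.

Chemin \cite{Ch92} showed that the trajectories are $C^\infty$, and Serfati
\cite{Se95} that they are analytic. The proofs of analyticity now available
are of three kinds. The first recasts the Euler equation as an ordinary
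differential equation in a Banach space and shows that its right-hand side is
analytic \cite{Se95,Sh12,In16,Re14,He17}. The second estimates material
derivatives of all orders \cite{Ga94,GST12,CVW15}. The third and most
elementary is due to Frisch and Zheligovsky \cite{FZ14}; it was streamlined in
\cite{ZF14} and extended to bounded domains in \cite{BF17}. It starts from
Cauchy's Lagrangian equations \cite{Ca27} and the recurrence relations they
imply for the time-Taylor coefficients. A generating function for the norms of
the coefficients obeys a cubic inequality, and one follows the roots of the
cubic until two of them collide. One then returns to partial sums to justify
the computation, checks that the series is a true solution, and invokes a
uniqueness theorem to identify it with the given flow.

We keep Cauchy's equations but iterate them as they stand, without solving for
the time derivative or expanding in powers of time. The iterates are
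polynomials in time, so their analyticity is free, and a single estimate at
fixed time controls them all. The ingredients are borrowed. The use of Cauchy's
equations in the H\"older algebra, and the weights in our norm, come from
\cite{FZ14}. The Lagrangian velocity is treated as the solution of a perturbed
div--curl system by Constantin, Kukavica and Vicol \cite{CKV16} and, closest to
us, by Reiterer \cite{Re14}, who obtains an analytic differential equation by
means of a Neumann series. Successive approximations in complex time appear in
\cite{Se95} and in \cite{Sh12}, where they are traced to Lichtenstein. Our
square-root majorant is the classical one of Cauchy, and bounding iterates in a
strong norm while comparing them in a weak one is a standard device
\cite[Ch.~2]{Ma84}. Our contribution is the way these are combined.

Section~\ref{s:estimate} recalls Cauchy's equations and gives the estimate.
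Section~\ref{s:theorem} deduces the theorem of \cite{FZ14}.
Section~\ref{s:conclusion} contains some remarks on why the proof is short.

\section{One estimate ...}\label{s:estimate}

Let the velocity $\bv$ and the pressure $p$ solve the incompressible Euler
equation on $\T^3\times I$, where $\T^3$ is the $2\pi$-periodic torus and $I$
is a compact interval of positive length containing $t=0$. We assume only that
the solution is \emph{classical}: $\bv$, its first derivatives and the pressure
gradient are continuous. The position $\bx(\bq,t)$ of the particle starting at
$\bq$, and its velocity $\dot\bx=\bv(\bx,t)$, are then $C^1$ functions. From now
on $\nabla$ acts on $\bq$.

For $C^1$ functions, mollification shows that
\begin{equation}\label{null}
\nabla f\times\nabla g=\nabla\times(f\nabla g),\qquad
\nabla f\cdot(\nabla g\times\nabla h)=\nabla\cdot(f\,\nabla g\times\nabla h)
\end{equation}
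in the sense of distributions. The acceleration $\ddot\bx$ is minus the
Eulerian pressure gradient, so the chain rule gives Weber's identity
$\partial_t\sum_k\dot x_k\nabla x_k=\nabla\big(\tfrac12\dot\bx\cdot\dot\bx-p(\bx,t)\big)$.
Its curl and the conservation of volume are Cauchy's equations
\[
\sum_{k=1}^3\nabla\dot x_k\times\nabla x_k=\bom_0,\qquad\det\nabla\bx=1,
\]
where $\bom_0$ is the curl of the initial velocity $\bv_0$. We differentiate
the second equation in time and write both for the displacement $\bxi=\bx-\bq$:
\begin{equation}\label{cauchy}
\nabla\times\dot\bxi=\bom_0-\bC[\bxi],\qquad\nabla\cdot\dot\bxi=-D[\bxi].
\end{equation}
Here, for a time-dependent periodic field $\bw$,
\begin{align}
\bC[\bw]&=\sum_k\nabla\dot w_k\times\nabla w_k,\label{C}\\
D[\bw]&=\partial_t\Big(\sum_{i<j}(\nabla_iw_i\,\nabla_jw_j-\nabla_iw_j\,\nabla_jw_i)
+\det\nabla\bw\Big)\label{D1}\\
&=(\nabla\cdot\bw)(\nabla\cdot\dot\bw)-\sum_{i,j}\nabla_iw_j\,\nabla_j\dot w_i
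+\partial_t\det\nabla\bw.\label{D2}
\end{align}
Each monomial in $\bC$ and $D$ has \emph{exactly one factor from
$\nabla\dot\bw$, and one or two from $\nabla\bw$}. By \eqref{null}, $\bC[\bw]$
is a curl and $D[\bw]$ has zero mean over $\T^3$, since each $2\times2$ minor in
\eqref{D1} is, up to sign, a component of $\nabla w_i\times\nabla w_j$.

As the pressure is periodic and volume is conserved, $\ddot\bxi$ has zero mean.
The mean of $\bxi$ is therefore $t$ times that of $\bv_0$. We subtract this
uniform drift, which affects neither \eqref{cauchy} nor analyticity, and assume
henceforth that $\bxi$ has zero mean.

The object of the theorem is the series
\begin{equation}\label{series}
\bxi(\bq,t)=\sum_{s=1}^\infty\bxi^{(s)}(\bq)\,t^s.
\end{equation}
If it is substituted into \eqref{cauchy}, the terms in $t^{s-1}$ give the
recurrence relations of \cite{FZ14}:
\begin{align}
s\,\nabla\times\bxi^{(s)}&=\bom_0\,\delta^s_1
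-\sum_k\sum_{0<n<s}n\,\nabla\xi^{(n)}_k\times\nabla\xi^{(s-n)}_k,\label{rec1}\\
\nabla\cdot\bxi^{(s)}&=\sum_{i<j}\sum_{0<n<s}
\big(\nabla_j\xi^{(n)}_i\,\nabla_i\xi^{(s-n)}_j-\nabla_i\xi^{(n)}_i\,\nabla_j\xi^{(s-n)}_j\big)
\nonumber\\
&\quad-\sum_{i,j,k}\ \sum_{l+m+n=s}\varepsilon_{ijk}\,
\nabla_i\xi^{(l)}_1\,\nabla_j\xi^{(m)}_2\,\nabla_k\xi^{(n)}_3.\label{rec2}
\end{align}
We need them only to state the result.

Fix $0<\gamma<1$. For functions on $\T^3$, possibly complex-valued, let
\[
|f|_\gamma=\sup|f|+\sup_{\bq\ne\bq'}\frac{|f(\bq)-f(\bq')|}{|\bq-\bq'|^\gamma},
\]
so that $|fg|_\gamma\le|f|_\gamma|g|_\gamma$. For vectors we take the maximum
over components. The only result on partial differential equations that we
quote is the classical Schauder estimate (see \cite[Ch.~4]{GT98}): if
$f\in C^{0,\gamma}(\T^3)$ has zero mean, then the zero-mean solution
$\nabla^{-2}f$ of Poisson's equation is in $C^{2,\gamma}$, and
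\begin{equation}\label{schauder}
|\nabla_i\nabla_j\nabla^{-2}f|_\gamma\le\Theta\,|f|_\gamma\qquad\text{for all }i,j,
\end{equation}
with $\Theta$ depending only on $\gamma$. Taking $f=\cos q_1$ shows that
$\Theta\ge1$.

If $d\in C^{0,\gamma}$ has zero mean and $\bc\in C^{0,\gamma}$ is a curl, the
unique zero-mean field with divergence $d$ and curl $\bc$ is
\begin{equation}\label{helm}
\bw=\nabla\nabla^{-2}d-\nabla\times\nabla^{-2}\bc.
\end{equation}
Hence, by \eqref{schauder}, zero-mean fields satisfy
\begin{equation}\label{norm}
|\nabla_iw_j|_\gamma\le\Theta\|\bw\|,\qquad\text{where}\quad
\|\bw\|=|\nabla\cdot\bw|_\gamma+2\,|\nabla\times\bw|_\gamma,
\end{equation}
and on such fields $\|\cdot\|$ is equivalent to the $C^{1,\gamma}$ norm.

It remains to count monomials. The first term of \eqref{D2} has norm at most
$\|\bw\|\,\|\dot\bw\|$. The other two terms contain 9 and 18 monomials, and each
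component of \eqref{C} contains 6. Thus $|D[\bw]|_\gamma+2|\bC[\bw]|_\gamma$ is
at most $(1+9\Theta^2+18\Theta^3\|\bw\|+12\Theta^2)\,\|\bw\|\,\|\dot\bw\|$.
Setting $K=23\,\Theta^2$ and using $\Theta\ge1$, we obtain our estimate:
\begin{equation}\label{key}
|D[\bw]|_\gamma+2\,|\bC[\bw]|_\gamma\le K\|\bw\|\,\|\dot\bw\|
\qquad\text{whenever }K\|\bw\|\le1.
\end{equation}

\section{... and its iteration}\label{s:theorem}

We can now prove the theorem of \cite{FZ14}, in a slightly stronger form.

\medskip
{\it Theorem.} Let a classical space-periodic solution of the 3D
incompressible Euler equation have initial vorticity
$\bom_0\in C^{0,\gamma}(\T^3)$. Then, for all sufficiently small $t\in I$, the
displacement is the sum of the series \eqref{series}, whose coefficients are
determined recursively by \eqref{rec1} and \eqref{rec2}. The series converges in
$C^{1,\gamma}(\T^3)$ for all complex $t$ with
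\[
|t|<T=\frac1{92\,\Theta^2\,|\bom_0|_\gamma}.
\]
In particular, its radius of convergence is at least $Q_c/(2|\bom_0|_\gamma)$,
where $Q_c$ is the constant of \cite{FZ14}:
\[
Q_c=\sqrt{\alpha^2+\beta}-\alpha,\qquad
\alpha=\frac2{3\Theta}+\frac{32}9,\qquad
\beta=\frac4{27\Theta^2}+\frac2{81\Theta^3}.
\]

\medskip
{\it Proof.} Starting from $\bet_0=0$, define zero-mean fields $\bet_n$ by
\begin{equation}\label{iter}
\nabla\times\dot\bet_{n+1}=\bom_0-\bC[\bet_n],\qquad
\nabla\cdot\dot\bet_{n+1}=-D[\bet_n],\qquad\bet_{n+1}|_{t=0}=0.
\end{equation}
The first right-hand side is a curl and the second has zero mean, so
\eqref{helm} solves these equations. Each $\bet_n$ is a polynomial in $t$ with
real $C^{1,\gamma}$ coefficients. (If $\bom_0=0$, then $T=\infty$, all $\bet_n$
vanish, and only step (ii) is needed.)

\smallskip
(i) {\it The polynomials are bounded in the disk $|t|<T$.} Put
$\mu=2|\bom_0|_\gamma$, so that $2K\mu T=1$, and $\rho=\sqrt{1-|t|/T}$. We claim
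that
\begin{equation}\label{bound}
\|\dot\bet_n\|\le\mu/\rho,\qquad K\|\bet_n\|\le1-\rho.
\end{equation}
The first inequality implies the second, because the integral of $1/\rho$ along
the segment from $0$ to $t$ is $2T(1-\rho)$. Both hold for $n=0$. If they hold
for $n$, then by \eqref{iter} and \eqref{key}
\[
\|\dot\bet_{n+1}\|\le\mu+K\|\bet_n\|\,\|\dot\bet_n\|\le\mu+(1-\rho)\,\mu/\rho=\mu/\rho.
\]

(ii) {\it They converge to the flow at small real times.} Let
$0<\delta\le\min(1,T/2)$ and $I_\delta=I\cap[-\delta,\delta]$. On
$\T^3\times I_\delta$, the entries of $\nabla\dot\bxi$ (by continuity) and of
$\nabla\dot\bet_n$ (by \eqref{bound}) are bounded by a constant $M$ independent
of $n$ and $\delta$. Those of $\nabla\bxi$ and $\nabla\bet_n$ are then bounded by
$M\delta$. Let
\[
e_n=\sup_{t\in I_\delta}\|\nabla(\dot\bet_n-\dot\bxi)\|_{L^2},
\qquad\text{so that}\quad
\|\nabla(\bet_n-\bxi)\|_{L^2}\le\delta e_n\ \text{ on }I_\delta.
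\]
Subtract \eqref{cauchy} from \eqref{iter}, changing the factors of each monomial
one at a time. Changing an undotted factor costs $\delta e_n$ in $L^2$, times
bounded factors. Changing the dotted one costs $e_n$, times bounded factors of
which at least one is at most $M\delta$. Parseval's identity
$\|\nabla\bw\|_{L^2}^2=\|\nabla\cdot\bw\|_{L^2}^2+\|\nabla\times\bw\|_{L^2}^2$
now gives $e_{n+1}\le c\,\delta e_n$, with $c$ depending only on $M$. Fix
$\delta<1/c$. Then $\nabla\bet_n\to\nabla\bxi$ in $L^2$ for every $t\in I_\delta$.

\smallskip
(iii) {\it The limit is analytic.} By \eqref{bound} and the Arzel\`a--Ascoli
theorem, a subsequence of the $\bet_n$ converges, together with its gradients,
locally uniformly on $\T^3\times\{|t|<T\}$. The limit $\bet$ and its gradient are
holomorphic in $t$, and $\|\bet\|\le1/K$. By Cauchy's integral formula, the
Taylor coefficients $\bxi^{(s)}$ of $\bet$ satisfy
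\begin{equation}\label{coef}
\|\bxi^{(s)}\|\le K^{-1}T^{-s},
\end{equation}
so its Taylor series converges in $C^{1,\gamma}$ for $|t|<T$. On $I_\delta$ we
have $\bet=\bxi$ by (ii), both fields having zero mean. Thus \eqref{series}
holds there and may be substituted into \eqref{cauchy}. This gives
\eqref{rec1} and \eqref{rec2}, which determine each $\bxi^{(s)}$ from its
predecessors through \eqref{helm}.

Finally, $2\alpha/(48\Theta^2)=4/(27\Theta^2)+1/(36\Theta^3)>\beta$. Hence
$Q_c<\beta/(2\alpha)<1/(48\Theta^2)$, and $Q_c/(2|\bom_0|_\gamma)\le T$.
\hfill$\square$

\medskip
We allowed complex $f$ in \eqref{schauder}, but the theorem also holds with the
best constant $\Theta$ for real $f$. To see this, measure a scalar polynomial
$\sum f_st^s$ in step (i) by $\sum|f_s|_\gamma|t|^s$, which dominates its
H\"older norm at time $t$. This quantity is submultiplicative and satisfies
\eqref{schauder} with the real constant, since the $f_s$ are real. Its
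derivative in $|t|$ is the same quantity for the time derivative of the
polynomial. So \eqref{key} and \eqref{bound} are proved as before. The value of
$\Theta$ plays no role in steps (ii) and (iii).

Nothing singles out $t=0$ or the direction of time. Relabeling the particles by
their positions at another instant, we find that the trajectories are analytic
near every instant at which the vorticity is H\"older-continuous, whatever the
exponent. This is the continuation statement that follows the theorem in
\cite{FZ14}.

\section{Concluding remarks}\label{s:conclusion}

The proof is short for two reasons. First, \eqref{key} is linear in the
velocity, and its majorant equation $\dot r=\mu+Kr\dot r$, $r(0)=0$, is solved by
$Kr=1-\sqrt{1-t/T}$. This takes the place of the generating functions, the
analysis of the cubic and the truncation argument of \cite{FZ14,ZF14}. Because
the velocity on the right of \eqref{iter} is that of the previous iterate, we
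also never invert an operator with variable coefficients or prove that a map
between Banach spaces is analytic.

Second, the iterates are compared directly with the given flow. There is no
need to rebuild an Eulerian velocity and pressure from the series and then
appeal to uniqueness. Nor need we know beforehand that the flow stays in a
H\"older class: for small times, this is part of the conclusion.

The convergence of the series does not depend on a flow being given.
Comparing powers of $t$ in \eqref{iter} shows, by induction on $n$, that the
coefficients of $\bet_n$ of order $s\le n$ do not depend on $n$ and solve
\eqref{rec1}--\eqref{rec2}. Step (i) and Cauchy's formula then give \eqref{coef}
for every solenoidal $\bv_0\in C^{1,\gamma}(\T^3)$, and the sum of the series
solves Cauchy's equations in $|t|<T$. The constructive content of \cite{FZ14} is
therefore retained. The gain in the radius is only a few percent, and we do not
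claim that $T$ is sharp.

\end{document}
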